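# A short proof of local solvability and turning for the inhomogeneous Muskat problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berselli, Córdoba and Granero-Belinchón proved that the Muskat problem with a horizontal permeability jump is locally solvable in Sobolev spaces, and that some graphs turn over in finite time. We derive both results, for the plane, the cylinder and the strip together, from one singular-integral estimate and one contraction lemma. The proof also removes their restrictions on the depth of the jump and on the permeabilities.

## 1. Introduction

### The problem

The porous medium is $\mathbb R^2$, $\mathbb T\times\mathbb R$ or $\mathbb R\times(-\pi/2,\pi/2)$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. Write it as $\Omega\times(-\ell,\ell)$. The permeability is $\kappa^1>0$ above the height $-h$ and $\kappa^2>0$ below it, with $0<h<\ell$. Put
$$\mathcal K=\frac{\kappa^1-\kappa^2}{\kappa^1+\kappa^2}\in(-1,1).$$
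A curve $z(\alpha,t)=(x,y)$, with $-h<y<\ell$, separates two fluids of equal viscosity. The upper one has density $\rho^1$ and the lower one has density $\rho^2>\rho^1$. We rescale time so that $\kappa^1(\rho^2-\rho^1)=2\pi$.

A vortex of strength $2\pi$ at $(0,\eta)$ induces at $(X,Y)$ the velocity $B(X,Y,\eta)=(-\partial_Y,\partial_X)\tfrac12\log Q$. In the three geometries, $Q$ is respectively
$$X^2+(Y-\eta)^2,\qquad \cosh(Y-\eta)-\cos X,\qquad \frac{\cosh X-\cos(Y-\eta)}{\cosh X+\cos(Y+\eta)}.$$
Darcy's law puts one vortex sheet on the interface and another on the permeability jump:
$$
\begin{aligned}
v(X,Y)&=-\int_\Omega B(X-x(\sigma),Y,y(\sigma))\,y'(\sigma)\,d\sigma+\int_\Omega B(X-\sigma,Y,-h)\,\omega(\sigma)\,d\sigma,\\
\omega&=-\frac{\mathcal K}{\pi}\,v_1(\cdot,-h).
\end{aligned}\tag{1}
$$
Throughout, integrals are principal values at singular points and at infinity when necessary. The interface moves with the normal component of $v$. For a graph $z=(\alpha,f)$ this reads
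$$f_t=F(f):=v_2(\alpha,f)-f'\,v_1(\alpha,f).\tag{2}$$
Written out in the three geometries, (2) gives the three contour equations of [1, §2], where $\varpi_2=2\pi\omega$.

**Theorem 1 (local solvability).** *Let $k>2$ be real, and let $f_0\in H^k(\Omega)$ satisfy $-h<f_0<\ell$. For some $T>0$, equation (2) has a unique solution $f\in C([0,T];H^k)$ with $f(0)=f_0$. It belongs to $C^1([0,T];H^{k-1})$. In particular, for $k\ge3$ it belongs to $C^1([0,T];C(\Omega))\cap C([0,T];C^2(\Omega))$.*

**Theorem 2 (turning).** *Fix a geometry and $h_0\in(0,\ell)$. There is a real-analytic $f_0\in H^\infty=\bigcap_sH^s(\Omega)$, with $\|f_0\|_\infty$ as small as we wish, that has the following property. Let $\kappa^1,\kappa^2>0$ be arbitrary. Let $h\ge h_0$ if $\ell=\infty$, and $h=h_0$ in the strip. Then there are times $0<T^*<T<\infty$ such that:*

1. *the solution of (2) exists on $[0,T^*)$, and $\|f'(t)\|_\infty\to\infty$ as $t\uparrow T^*$;*
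2. *the solution continues on $[0,T)$ as an embedded analytic curve, which is not a graph for any $t\in(T^*,T)$.*

### Earlier work

Berselli, Córdoba and Granero-Belinchón [1, Theorems 1–4] proved local solvability for $k\ge3$. They proved turning for large $h$ in infinite depth, and for small $|\mathcal K|$ in the strip. They use energy estimates and regularization for solvability. For turning they use a second set of estimates, in analytic spaces, and the abstract Cauchy–Kovalevskaya theorem. The estimates for the most singular terms are imported from [2, 4, 7].

Gómez-Serrano and Granero-Belinchón [10] showed that the equation for $\omega$ in the strip is solvable for all $|\mathcal K|<1$. They also enlarged the range of turning, using interval arithmetic and the existence theorems of [1]. In the strip, their curves turn for every $\mathcal K$ when $0.77<h<1.25$.

Later work treats unequal viscosities and curved jumps [16], the one-phase problem in $H^2$ [11], and global solutions [15]. For constant permeability, rougher data than ours are handled by abstract parabolic theory [13] and by paradifferential calculus [14]; see also [18].

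### What is new

Theorems 1 and 2 contain the four theorems of [1]. Theorem 2 allows every depth, with one datum for all permeabilities. The main contribution is the proof.

- The jump and the walls are absorbed into one nonsingular kernel, so the three geometries are treated together.
- Only one nonlinear integral estimate is needed: the velocity is locally bounded from complex $H^{s+1}$ to $H^s$. Difference estimates then follow from Cauchy's inequalities and translation invariance.
- One contraction lemma produces both the Sobolev solutions and the overturning solutions. There is no regularized equation and no Cauchy–Kovalevskaya theorem.
- The sign that causes turning comes from integrating $x^{-2}$.

No estimate or existence theorem for the Muskat problem is assumed, even for constant permeability.

Several ideas are borrowed. The turning criterion is from [2], and curves with a cubic parametrization appear in [6]. The arctangent form of the equation appears in [5]. Analytic dependence of the operator on the interface is used in [13]. Gaining derivatives from a symmetry goes back at least to [8]. Time-dependent exponential Fourier weights are used in [3, 9].

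### Notation and tools

Let $H$ be the Hilbert transform, $\Lambda=H\partial$ the multiplier $|\xi|$, and $J=(1+\Lambda^2)^{1/2}$. Write $\|u\|_s=\|J^su\|_{L^2}$, with inner product $\langle\cdot,\cdot\rangle_s$. Put
$$\tau_\beta u=u(\cdot-\beta),\qquad \Delta_\beta u=u-\tau_\beta u,\qquad \langle X\rangle=(1+|X|^2)^{1/2}.$$
Primes are spatial derivatives, and $d$ is the Fréchet derivative.

We use four textbook facts; see [17] for the first three and [12, Ch. 3] for the last. Here $s>1/2$ and $\gamma=\min(s-\frac12,\frac12)$.

**(A) Products.** $H^s\subset C^\gamma$, and $\|uv\|_s\le C(\|u\|_\infty\|v\|_s+\|u\|_s\|v\|_\infty)$.

**(B) Composition.** Let $\Phi$ be holomorphic on an open set $O\subset\mathbb C^n$ containing $0$, with $\Phi(0)=0$. If $u\in H^s$ takes values in a fixed compact subset of $O$, then $\|\Phi(u)\|_s\le C\sup_O|\Phi|\,\|u\|_s$. This is Moser's inequality, applied to a cutoff of $\Phi$.

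**(C) Commutators.** If $a\in\mathbb R+H^\infty$ and $\sigma\in\mathbb R$, then $[J^\sigma,a]$ has order $\sigma-1$ on the Sobolev scale.

**(D) Lions' theorem.** Let $L:H^{k+1/2}\to H^{k-1/2}$ be a bounded linear map between real spaces, and suppose that for some $\nu>0$
$$\langle Lg,g\rangle_k\le-\nu\|g\|_{k+1/2}^2+A\|g\|_k^2.\tag{3}$$
For $u_0\in H^k$ and $\phi\in L^2(0,T;H^{k-1/2})$, the problem $u_t=Lu+\phi$, $u(0)=u_0$, has a unique solution in $L^2H^{k+1/2}\cap H^1H^{k-1/2}$. This space embeds in $C([0,T];H^k)$, and $\frac d{dt}\|u\|_k^2=2\langle u_t,u\rangle_k$.

## 2. The velocity is a holomorphic map

Write $z=(\alpha,0)+w$, with $w\in H^{s+1}(\Omega)$ and $s>1/2$. A real curve is *admissible* if $-h<y<\ell$ and $|\Delta_\beta z|\ge c|\beta|$ for all $\beta\in\mathbb R$ and some $c>0$. This is an open condition. Periodic functions are regarded as functions on $\mathbb R$. Let $B^0$ be the kernel $B$ of the plane.

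**Lemma 3.** *On an admissible curve, in each geometry,*
$$v(z)=-\int_{\mathbb R}(B^0+R)(\Delta_\beta x,y,\tau_\beta y)\,\tau_\beta y'\,d\beta .$$
*For each compact interval $I\subset(-h,\ell)$, the kernel $R$ is holomorphic within a fixed distance of $\mathbb R\times I^2$ in $\mathbb C^3$, and there*
$$|R|\le C\langle X\rangle^{-1},\qquad|\nabla R|\le C\langle X\rangle^{-2}.\tag{4}$$
*The distance and $C$ are independent of $\mathcal K$. If $\ell=\infty$ and $I\subset(-h_0,\infty)$, they are also independent of $h\ge h_0$.*

*Proof.* The equation for $\omega$ in (1) is
$$\omega+\mathcal K\,j*\omega=\frac{\mathcal K}\pi\int_\Omega B_1(\cdot-x(\sigma),-h,y(\sigma))\,y'(\sigma)\,d\sigma.$$
Here $j=0$ if $\ell=\infty$, and $j(X)=\frac1{2\pi}\frac{\sin2h}{\cosh X+\cos2h}$ in the strip. In the latter case $j>0$ and $\int j=2h/\pi<1$, so $\int e^{c|X|}j<1$ for small $c>0$. The inverse operator is therefore convolution with $\mu=\sum_{n\ge0}(-\mathcal K)^nj^{*n}$, and $\int e^{c|X|}d|\mu|\le C$. By Fubini's theorem, the sheet $\omega$ adds to $B$ the kernel
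$$\tilde B(\cdot,Y,\eta)=-\frac{\mathcal K}\pi\,B(\cdot,Y,-h)*\mu*B_1(\cdot,-h,\eta).$$

Suppose $\ell=\infty$. Then $\mu$ is the Dirac mass, and $\frac1\pi B_1(\cdot,-h,\eta)$ is the Poisson kernel on $\Omega$ at distance $\eta+h$. The function $B(\cdot,Y,\cdot)$ is bounded and harmonic below the height $-h$. Hence $\tilde B=-\mathcal K B(X,Y,-2h-\eta)$, a mirror image. The periodic kernel is the symmetric sum of the $2\pi\mathbb Z$-translates of $B^0$, so integrals over $\mathbb T$ unfold to $\mathbb R$. In both cases we obtain
$$R=-\mathcal K B^0(X,Y,-2h-\eta).$$
This is a linear combination of the functions $(X\pm i(Y+\eta+2h))^{-1}$, which gives (4).

In the strip, $R=(B-B^0)+\tilde B$. The two $B$-factors of $\tilde B$ are holomorphic and decay exponentially near the real set, so the same holds for $\tilde B$. The quotient $Q/(X^2+(Y-\eta)^2)$ is analytic and positive on $\mathbb R\times I^2$, because
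$$\cosh X-\cos \theta=2\sinh\tfrac{X+i\theta}2\,\sinh\tfrac{X-i\theta}2.$$
Thus $B-B^0$ is analytic there. For large $|X|$, the kernel $B$ and its gradient decay exponentially, and $B^0$ satisfies (4). ∎

From now on the parameters enter only through (4). **All constants below are therefore uniform in $\mathcal K$ and $h$, in the sense of Lemma 3.**

Put $G(p)=p_1/(p_1^2+p_2^2)$, and define
$$M_zg=\int_{\mathbb R}G(\Delta_\beta z)\,\Delta_\beta g\,d\beta,\qquad P=-\int_{\mathbb R}R(\Delta_\beta x,y,\tau_\beta y)\,\tau_\beta y'\,d\beta.$$
The identity $\int\partial_\beta\log|\Delta_\beta z|\,d\beta=0$ turns Lemma 3 into $v(z)=-\int G(\Delta_\beta z)\tau_\beta z'\,d\beta+P$. Adding a tangential velocity only reparametrizes the curve. We may therefore use the equation
$$w_t=V(w):=M_zw'+P-P_1z'.\tag{5}$$
For graphs, $V(0,f)=(0,F(f))$. Formula (5) also makes sense for complex $w$, and it commutes with translations.

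**Lemma 4.** *Let $s>1/2$, and let $w_*\in H^{s+1}$ be admissible. Then $P$ and $V$ are bounded holomorphic maps from a ball around $w_*$ in complex $H^{s+1}$ into $H^s$.*

*Proof.* Put
$$D_\beta=\frac{\Delta_\beta z}\beta=(1,0)+\int_0^1\tau_{\theta\beta}w'\,d\theta,\qquad m_\beta=G(D_\beta)-1.$$
For $w$ in a small ball, the values of all the $D_\beta$ lie in one compact subset of $\{p_1^2+p_2^2\ne0\}$. Also $\|D_\beta-(1,0)\|_s\le C\langle\beta\rangle^{-1}$. So (A) and (B) give
$$\|m_\beta\|_s\le C\langle\beta\rangle^{-1},\qquad\|m_\beta-m_0\|_\infty\le C|\beta|^\gamma.$$
Split the kernel as
$$G(\Delta_\beta z)=\frac1\beta+\frac{m_0}{\beta(1+\beta^2)}+r_\beta,\qquad r_\beta=\frac1\beta\Big(m_\beta-\frac{m_0}{1+\beta^2}\Big).$$
Convolution with $1/\beta$ is $\pi H$, and convolution with $\beta/(1+\beta^2)$ is $\pi He^{-\Lambda}$. Hence
$$M_zg=-\pi Hg-\pi m_0H(1-e^{-\Lambda})g+\int r_\beta\,\Delta_\beta g\,d\beta.\tag{6}$$
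For $|\beta|\le1$ we have $\|r_\beta\|_\infty\le C|\beta|^{\gamma-1}$, $\|r_\beta\|_s\le C|\beta|^{-1}$ and $\|\Delta_\beta g\|_\infty\le C|\beta|^\gamma\|g\|_s$. For $|\beta|\ge1$ we have $\|r_\beta\|_s\le C\beta^{-2}$. By (A),
$$\|r_\beta\Delta_\beta g\|_s\le C\min(|\beta|^{\gamma-1},\beta^{-2})\,\|g\|_s.$$
This is integrable, so $M_z$ is bounded on $H^s$.

Next, an integration by parts gives
$$P=-\int\big[R(\beta+\Delta_\beta w_1,y,\tau_\beta y)-R(\beta,0,0)\big]\tau_\beta y'\,d\beta-\int\partial_XR(\beta,0,0)\,\tau_\beta y\,d\beta.$$
Choose $I$ to contain $0$ and the range of $y_*$. By (4) and (B), the bracket has $H^s$ norm $O(\langle\beta\rangle^{-2})$. So $P$, and hence $V$, is bounded in $H^s$.

For each fixed $\alpha$, these formulas are holomorphic in $w$, by dominated convergence. Point evaluations span a dense subspace of the dual of $H^s$. The bounded maps $P$ and $V$ are therefore weakly holomorphic, and hence holomorphic. ∎

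By Cauchy's inequalities, $dV$ and $d^2V$ are bounded on a smaller ball. Let $u,\tilde u\in H^{s+2}$ lie in that ball. Differentiating $V(\tau_\beta u)=\tau_\beta V(u)$ at $\beta=0$ gives $V(u)'=dV(u)u'$. Thus
$$(V(u)-V(\tilde u))'=dV(u)(u-\tilde u)'+(dV(u)-dV(\tilde u))\tilde u',\tag{7}$$
and consequently
$$\|V(u)-V(\tilde u)\|_{s+1}\le A\|u-\tilde u\|_{s+2}+A\|\tilde u\|_{s+2}\|u-\tilde u\|_{s+1}.\tag{8}$$

## 3. A contraction lemma

Write $\|\cdot\|_\pm=\|\cdot\|_{k\pm1/2}$.

**Lemma 5.** *Let $L$ be as in (D), let $u_*\in H^{k+1/2}$, and put $\mathcal B=\{u\in H^{k+1/2}:\|u-u_*\|_k\le\delta\}$. There is $T_0>0$, depending only on $L,\nu,A,\delta,u_*$, such that the following holds for $T\le T_0$.*

*Suppose $N:[0,T]\times\mathcal B\to H^{k-1/2}$ is continuous, $\|N(t,u_*)\|_-\le A$, and*
$$\|N(t,u)-N(t,\tilde u)\|_-\le\frac\nu8\|u-\tilde u\|_++A(1+\|\tilde u\|_+)\|u-\tilde u\|_-.\tag{9}$$
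*If $\|u_0-u_*\|_k\le\delta/4$, then $u_t=Lu+N(t,u)$, $u(0)=u_0$, has a solution on $[0,T]$ in the class of (D), with $\|u(t)-u_*\|_k\le\delta$.*

*Proof.* Subtract $u_*$, absorb $Lu_*$ into $N$, rescale time and enlarge $A$. This reduces us to $u_*=0$ and $\nu=1$.

Let $|\phi|$ denote the norm in $L^2(0,T;H^{k-1/2})$, and let $u$ solve $u_t=Lu+\phi$, $u(0)=u_0$. By (3),
$$\tfrac d{dt}\|u\|_k^2+\|u\|_+^2\le2A\|u\|_k^2+\|\phi\|_-^2.$$
If $e^{2AT}\le4$, Gronwall's inequality gives
$$\max\big(\sup_t\|u\|_k,\ \|u\|_{L^2H^{k+1/2}}\big)\le2(\|u_0\|_k+|\phi|).\tag{10}$$
Consider the map $\phi\mapsto N(\cdot,u)$ on the ball $|\phi|\le\delta/4$. There the right side of (10) is at most $\delta$. By (9) with $\tilde u=0$,
$$|N(\cdot,u)|\le\delta/8+A(1+\delta)\sqrt T.$$
For two forcings $\phi,\tilde\phi$, the difference $g=u-\tilde u$ vanishes at $t=0$. So $\|g\|_{L^2H^{k+1/2}}\le2|\phi-\tilde\phi|$, and
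$$\sup_t\|g\|_-\le\sqrt T\,|g_t|\le\sqrt T\,(2\|L\|+1)\,|\phi-\tilde\phi|.$$
By (9), the map has Lipschitz constant at most $\frac14+A(\sqrt T+\delta)\sqrt T(2\|L\|+1)$. For small $T$ it is a contraction of the ball into itself. Its fixed point gives the solution. ∎

## 4. Proof of Theorem 1

Since $dF$ is continuous, we only need to compute it at a smooth graph.

**Lemma 6.** *Let $f\in H^\infty$ with $-h<f<\ell$. Then $dF(f)=L+Z$, where $Z$ is bounded on $H^s$ for every $s>1/2$, and*
$$L=-a\Lambda+b\,\partial,\qquad a=\frac\pi{1+f'^2},\qquad b\in H^\infty\text{ real}.$$
*For every real $\sigma$,*
$$\langle Lg,g\rangle_\sigma\le-(\inf a)\|g\|_{\sigma+1/2}^2+C\|g\|_\sigma^2.\tag{11}$$

*Proof.* We have $F=M_zf'+P_2-f'P_1$. Put $q_\beta=\Delta_\beta f/\beta$. The integrand of $M_zf'$ is $\partial\arctan q_\beta$. So the derivative of this term in a direction $g\in H^\infty$ is $(M_zg)'$. This is immediate for truncated integrals, and these converge uniformly in $\alpha$ and for complex $f$ nearby.

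The map $\beta\mapsto q_\beta$ is smooth into every $H^s$. Both $q_\beta$ and $\partial_\beta q_\beta$ are $O(\langle\beta\rangle^{-1})$ in these norms. Since $m_\beta=(1+q_\beta^2)^{-1}-1$, it follows that $r_\beta$ is smooth in $\beta$, including at $0$, and
$$\|r_\beta\|_s+\|\partial_\beta r_\beta\|_s\le C_s\langle\beta\rangle^{-2}.$$
Differentiate (6) and use $\int r_\beta\tau_\beta g'\,d\beta=\int(\partial_\beta r_\beta)\tau_\beta g\,d\beta$. Up to an operator bounded on $H^s$, we find that $(M_zg)'$ equals $-a\Lambda g+g'\int r_\beta\,d\beta$.

The same integration by parts gives, with $R$ evaluated at $(\beta,f,\tau_\beta f)$,
$$dP(f)g=-g\int\partial_YR\;\tau_\beta f'\,d\beta-\int\partial_XR\;\tau_\beta g\,d\beta.$$
This is bounded on $H^s$ by (4), (A) and (B). So the decomposition holds with $b=\int r_\beta\,d\beta-P_1$.

Finally, $\Lambda-J$ has order zero. Hence (C) gives
$$\langle Lg,g\rangle_\sigma=-\int a\,|J^{\sigma+1/2}g|^2-\frac12\int b'\,|J^\sigma g|^2+O(\|g\|_\sigma^2),$$
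which implies (11). ∎

**Existence.** Put $s=k-\frac32>\frac12$, and fix $0<\nu<\inf\pi/(1+f_0'^2)$. Let $U$ be the ball of radius $2\delta$ around $f_0$ in real $H^{k-1/2}$. By Lemma 4, we can choose $\delta$ so that $d^2F$ is bounded on $U$ and, for all $f,\tilde f\in U$,
$$\frac\pi{1+f'^2}\ge\nu,\qquad\|dF(f)-dF(\tilde f)\|_{H^{s+1}\to H^s}\le\frac\nu8.$$
Choose $f_*\in H^\infty$ with $\|f_*-f_0\|_k\le\delta/4$. Let $L$ be the operator of Lemma 6 at $f_*$, and put $N=F-L$. Then
$$\|dN(f)g\|_s\le\frac\nu8\|g\|_{s+1}+C\|g\|_s\qquad(f\in U).\tag{12}$$
For $f,\tilde f\in U\cap H^{k+1/2}$ and $g=f-\tilde f$, identity (7) gives
$$(N(f)-N(\tilde f))'=dN(f)g'+(dF(f)-dF(\tilde f))\tilde f'+a'\Lambda g-b'g'.$$
Its $H^s$ norm is at most $\frac\nu8\|g\|_++C(1+\|\tilde f\|_+)\|g\|_-$. Also $\|N(f)-N(\tilde f)\|_s\le C\|g\|_-$ by (12). Together these prove (9).

Lemma 5, with $u_*=f_*$, now gives a solution $f\in C([0,T];H^k)$. By Lemma 4, $f_t=F(f)\in C([0,T];H^{k-1})$.

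**Uniqueness.** Two solutions with datum $f_0$ stay in $U$ for a short time. By (11) with $\sigma=k-1$ and by (12), their difference $g$ satisfies
$$\tfrac12\tfrac d{dt}\|g\|_{k-1}^2\le-\tfrac78\nu\|g\|_-^2+C\|g\|_{k-1}\|g\|_-\le C'\|g\|_{k-1}^2.$$
So they agree for a short time. The argument can be restarted at any time up to which they agree. By continuity they agree on their whole common interval. ∎

## 5. Proof of Theorem 2

The initial curve will be a Gaussian mollification, at scale $\lambda$, of a curve with one vertical tangent. We show that its solution lives for a time of order $\lambda$ and turns within a time $O(\lambda^2)$.

### Solutions near any smooth curve

**Lemma 7.** *Let $w_*\in H^\infty$ be admissible and let $\delta>0$ be small. There is $\nu>0$ such that, for all small $\lambda>0$, equation (5) has a real solution on $[0,\lambda/\nu)$ with*
$$w(0)=e^{-\lambda^2\Lambda^2}w_*,\qquad\|w(t)-w_*\|_3\le2\delta.$$
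*It is real-analytic in $\alpha$, and $C^1$ in time with values in every $H^s$.*

*Proof.* Take $\delta$ so small that Lemma 4 and (8), with $s=3/2$, apply on the complex ball $\|w-w_*\|_3\le2\delta$. With $A$ from (8), set $\nu=16A$. We apply Lemma 5 with $k=3$, $u_*=w_*$, $T=\lambda/\nu$ and
$$L=-\nu\Lambda,\qquad N(t,u)=e^{\theta\Lambda}V(e^{-\theta\Lambda}u),\qquad\theta=\lambda-\nu t.$$
This $L$ satisfies (3). We must check that $N$ is well defined and satisfies (9).

For complex $|\zeta|\le\theta$, let $E_\zeta$ be the multiplier $e^{i\zeta\xi-\theta|\xi|}$. It has norm at most $1$ on every $H^s$ and is strongly continuous in $(\theta,\zeta)$. For $u\in\mathcal B$ and small $\lambda$,
$$\|E_\zeta u-w_*\|_3\le\delta+2\lambda\|w_*\|_4\le2\delta.$$
For real $\zeta$, translation invariance gives
$$\widehat{V(E_\zeta u)}(\xi)=e^{i\zeta\xi}\,\widehat{V(e^{-\theta\Lambda}u)}(\xi).$$
In $L^2$ of any bounded set of frequencies, both sides are holomorphic for $|\zeta|<\theta$ and continuous for $|\zeta|\le\theta$. So the identity also holds at $\zeta=\pm i\theta$. Let $\Pi_+$ and $\Pi_-$ be the projections onto $\xi\ge0$ and $\xi<0$. We obtain
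$$N(t,u)=\Pi_+V(E_{-i\theta}u)+\Pi_-V(E_{i\theta}u).$$
By (8), $N$ is continuous, $\|N(t,w_*)\|_-$ is bounded, and (9) holds because $2A=\nu/8$. The constants do not depend on $\lambda$. By its definition, $N$ maps real functions to real functions.

Take $u_0=e^{\lambda\Lambda-\lambda^2\Lambda^2}w_*$. By dominated convergence, $u_0\to w_*$ in $H^3$ as $\lambda\to0$. For small $\lambda$, Lemma 5 therefore gives a solution $u$ on $[0,\lambda/\nu]$. Then $w=e^{-\theta\Lambda}u=E_0u$ satisfies
$$w_t=\nu\Lambda w+e^{-\theta\Lambda}u_t=V(w).$$
The stated regularity follows from $\theta>0$ and Lemma 4. ∎

### A vertical tangent that tips over

**Lemma 8.** *There is an admissible $w_*\in H^\infty$, with $\|y_*\|_\infty$ as small as we wish, such that $x_*'(0)=0$, $x_*'>0$ on $\Omega\setminus\{0\}$, and*
$$V_1(w_*)'(0)\le-2$$
*for all the parameters allowed in Theorem 2.*

*Proof.* We drop the stars. Fix a smooth $x(\alpha)$ that equals $\alpha^3$ near $0$, equals $\alpha$ for $|\alpha|\ge1$, and has $x'>0$ for $\alpha\ne0$. For small $\varepsilon>0$, define the odd function
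$$\varphi(x)=x^{1/3}\chi_1(|x|)-x\,\chi_2(|x|),$$
with smooth cutoffs chosen as follows:

- $\chi_1$ decreases from $1$ to $0$ on $[\varepsilon,\varepsilon+\varepsilon^2]$;
- $\chi_2$ increases from $0$ to $1$ on $[\varepsilon,2\varepsilon]$ and decreases to $0$ on $[3\varepsilon,4\varepsilon]$;
- both are locally constant elsewhere.

The supremum and the total variation of $\varphi$ are $O(\varepsilon^{1/3})$. If $\Omega=\mathbb T$, extend $\varphi$ and $x(\alpha)-\alpha$ periodically.

Put $y=\varphi\circ x$. Near $0$ the curve is $(\alpha^3,\alpha)$. So it is smooth, regular and injective, and it is admissible for small $\varepsilon$.

By (5),
$$V_1(\alpha)=\int_{\mathbb R}G(z(\alpha)-z(\sigma))\,(x'(\alpha)-x'(\sigma))\,d\sigma+(1-x'(\alpha))P_1(\alpha).$$
The integrand is smooth across $\sigma=\alpha$. Its $\alpha$-derivative is $-x''(\alpha)/\sigma+O(\sigma^{-2})$ at infinity, so we may differentiate under the principal value. Since $z(0)=0$, $z'(0)=(0,1)$ and $x''(0)=0$, the substitution $x=x(\sigma)$ gives
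$$V_1'(0)=\int_{\mathbb R}\frac{2x\varphi(x)}{(x^2+\varphi(x)^2)^2}\,dx+P_1'(0).\tag{13}$$
By (4), with the fixed interval $I=[-h_0/2,h_0/2]$,
$$|P_1'(0)|=\Big|\int_{\mathbb R}\partial_YR_1(-x,0,\varphi(x))\,\varphi'(x)\,dx\Big|\le C\int_{\mathbb R}\frac{|\varphi'(x)|}{1+x^2}\,dx=O(\varepsilon^{1/3}).$$

The integrand in (13) is even and at most $x^{-2}$. For $x>0$ its contributions are as follows.

- On $[0,\varepsilon]$ it is at most $2x/\varphi^3=2$, and contributes at most $2\varepsilon$.
- Each of $[\varepsilon,\varepsilon+\varepsilon^2]$ and $[1,\infty)$ contributes at most $1$.
- On $[2\varepsilon,3\varepsilon]$ it equals $-1/(2x^2)$, and contributes $-1/(12\varepsilon)$.
- Elsewhere it is nonpositive.

Thus $V_1'(0)\le C-1/(6\varepsilon)$, which is at most $-2$ for small $\varepsilon$. ∎

### Conclusion

Take $w_*$ from Lemma 8. By Lemma 4, $V$ is bounded and Lipschitz near $w_*$ as a map from $H^3$ to $H^2\subset C^{1,1/2}$. Choose $\alpha_0>0$ small, and then $\delta>0$ small. Then every real $w$ with $\|w-w_*\|_3\le2\delta$ is admissible and satisfies
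$$V_1(w)'\le-1\ \text{ on }[-\alpha_0,\alpha_0],\qquad x'\ge c>0\ \text{ on the rest of }\Omega.\tag{14}$$

Let $w$ be the solution of Lemma 7 on $[0,T)$, where $T=\lambda/\nu$. Initially $x'$ is a Gaussian average of $x_*'$, so it is positive everywhere. Since $x_*'(0)=0$,
$$x'(0,0)\le\lambda^2\|x_*'''\|_\infty.$$
Fix $\lambda$ so small that this is less than $T$. All these choices are uniform in the parameters, so the initial curve does not depend on them. It is the graph of a real-analytic $f_0\in H^\infty$ with $\|f_0\|_\infty\le\|y_*\|_\infty$.

Put $n(t)=\min_{|\alpha|\le\alpha_0}x'(\alpha,t)$. This function is continuous, and $0<n(0)<T$. Since $x'_t=V_1(w)'$, condition (14) gives
$$n(t_2)\le n(t_1)-(t_2-t_1)\qquad(0\le t_1<t_2<T).$$
So $n$ has exactly one zero $T^*\in(0,T)$. It is positive before $T^*$ and negative after.

For $t<T^*$, the derivative $x'$ has a positive lower bound. The curve is then the graph of $f=y\circ x^{-1}$, which lies in $C^1([0,T^*);H^s)$ for every $s$. Its normal velocity is that of (1), which does not depend on the parametrization. So $f$ solves (2), and by Theorem 1 it is the unique solution with datum $f_0$.

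At time $T^*$ we have $x'(\alpha^*,T^*)=0$ for some $\alpha^*$. Admissibility gives $y'(\alpha^*,T^*)\ne0$. Therefore
$$\|f'(t)\|_\infty\ge\frac{|y'(\alpha^*,t)|}{x'(\alpha^*,t)}\longrightarrow\infty\qquad(t\uparrow T^*).$$
For $T^*<t<T$ the curve is still analytic and embedded, but $x'$ takes both signs. Hence it is not a graph. ∎
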